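\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathit{OPT}}
\newcommand{\Kh}{K_{hor}}
\newcommand{\Kv}{K_{ver}}

\title{A Simpler $(4/3+\eps)$-Approximation for 2-Dimensional Knapsack:\\ Packing without Corridors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The \textsc{2-Dimensional Knapsack} problem (2DK) asks for a most profitable subset of $n$ given rectangles that fits into an $N\times N$ square without overlaps. The best ratio known in pseudo-polynomial time is $4/3+\eps$, both with and without rotations [G\'alvez et al., SoCG 2021]. Its proof decomposes an optimal packing into corridors and splits these, by a case analysis, into shapes such as L's, U's, Z's and spirals.

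We give a short proof of the same theorem, for arbitrary profits and item sizes, that uses neither the corridor decomposition nor the resource augmentation lemma. The ratio comes from a 2-coloring: we keep the horizontal items and one color class of the vertical items, or the other way round. The only tools that we do not prove are linear programming and perfect hash families.
\end{abstract}

\section{Introduction}

An instance of \textsc{2-Dimensional Knapsack} (2DK) consists of a square $K$ of integral side length $N$ and a set $I$ of $n$ rectangular items. Item $i$ has a width $w(i)$, a height $h(i)$ and a profit $p(i)$, all positive integers. A solution places a subset $S\subseteq I$ in $K$, axis-parallel and without overlaps, and we wish to maximize $p(S):=\sum_{i\in S}p(i)$. In the variant \emph{with rotations}, each item may be turned by 90 degrees. The problem models, for instance, cutting valuable parts from one sheet of material.

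The standard approach is to guess a constant number of rectangular containers and to fill each of them in a simple way. Without rotations this gives the ratio $2+\eps$~\cite{JZ04} and nothing better than $2$~\cite{GGHIKW17}, because wide and tall items can interlock along long staircases. G\'alvez, Grandoni, Khan, Ram\'irez-Romero and Wiese~\cite{GGKRW21} obtained the ratio $4/3+\eps$ in time $(nN)^{O_\eps(1)}$ for both variants by using logarithmically many containers. They start from the corridor decomposition of~\cite{AHW19,AW15}, refine it so that the corridors are thin relative to their length and the items relative to their corridors, and then delete a quarter of the profit so that only boxes, spirals and 2-spirals remain. Closed corridors need a separate case analysis.

\subsection{Our contribution}

We reprove this result (Theorem~\ref{thm:main}). A single argument covers arbitrary profits, large and small items, and rotations. Table~\ref{tab} compares the two proofs.

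\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Step & Proof in~\cite{GGKRW21} & Our proof\\
\hline
Partitioning $K$ & corridor decomposition, refined & visibility from grid lines\\
The factor $3/4$ & cases for paths and cycles & one 2-coloring\\
Repacking a piece & resource augmentation, Steinberg's algorithm & linear grouping\\
Placing the boxes & recursion along chords of each corridor & one longest path\\
\hline
\end{tabular}
\caption{\label{tab}The main steps of the two proofs.}
\end{table}

The main new step is in Section~\ref{sec:pieces}. We fix a grid of constant size and consider the points that see a vertical grid line when only vertical items and blocked cells obstruct the view. These points form constantly many pieces whose left and right ends are staircases. Going from top to bottom, we color the vertical items red and blue so that, after either color is deleted, the rows of each piece are nested and the pieces interact along a forest. Two colors and two directions give four solutions, and essentially every item survives in three of them. Nested rows lead to logarithmically many containers (Section~\ref{sec:containers}), whose sizes we can guess (Section~\ref{sec:guess}). The forest lets us place them by dynamic programming (Section~\ref{sec:dp}).

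From~\cite{GGKRW21} we retain the plan of guessing logarithmically many boxes through density classes and of placing them, together with the items of high profit, by color coding~\cite{AYZ95}. Two further ideas come from that paper: an acute piece can be reduced to one stack and constantly many boxes, and a piece that loses its long items can keep its small ones. The grid around the most profitable items and the reserved space for small items follow~\cite{GGHIKW17}. Passing the steps of an acute piece on to its neighbors goes back to~\cite{AW15}. We also use linear grouping~\cite{FL81,KR00}, geometric grouping in the spirit of~\cite{KK82}, and an encoding of guesses due to Chekuri and Khanna~\cite{CK05}.

\subsection{Related work}

For quasi-polynomially bounded $N$, 2DK has a QPTAS~\cite{AW15}. In polynomial time, the ratios $17/9+\eps$ without and $3/2+\eps$ with rotations~\cite{GGHIKW17} were improved to $13/7+\eps$ and $190/127+\eps$ by Kar, Khan and Wiese~\cite{KKW26}. All these results use the corridor decomposition. The last paper also gives a PTAS for unit profits with rotations. This supersedes the additional ratio $5/4+\eps$ shown for that special case in~\cite{GGKRW21}, which we do not reprove. A pseudo-polynomial approximation scheme is known for guillotine packings~\cite{KMSW21}. Mari, Picavet and Pilipczuk~\cite{MPP23} combine color coding with a sweep along polylines in a parameterized approximation scheme for wide items.

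\section{Preliminaries}\label{sec:prelim}

Let $\eps>0$ be small with $1/\eps\in\mathbb N$, and let $N\ge2$. It suffices to find a solution of profit $(3/4-O(\eps))P$, where $P:=p(\opt)$ and the hidden constant is absolute. We delete the items that do not fit into $K$, replace each profit by $\lfloor np(i)/(\eps p_{\max})\rfloor$, and delete the items of profit $0$. This costs at most an $\eps$-fraction of the optimum. Now all profits lie in $\{1,\dots,n/\eps\}$, so we can guess $P$.

A \emph{box} is a set $[x,x')\times[y,y')$; real coordinates are allowed. We regard $K$ and all placed items as boxes, and write $w(\cdot)$, $h(\cdot)$ and $a(\cdot)$ for width, height and area. A line \emph{crosses} a set if it meets its interior and \emph{touches} it if it meets its closure. The following shifting lemma is just the pigeonhole principle.

\begin{lem}\label{lem:shift}
Let $t_1\le t_2\le\cdots$, and let each item $i$ of a set $S$ have a value $\phi(i)$. For some $j\le1/\eps$, the items with $t_j\le\phi(i)<t_{j+1}$ have total profit at most $\eps p(S)$.
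\end{lem}

\paragraph{Containers.}
A \emph{container} is a box of one of three kinds. Let its size be $W\times H$.
\begin{itemize}
\item A \emph{horizontal} container accepts the items of width at most $W$. Its capacity is $H$, and an item consumes its height.
\item A \emph{vertical} container is defined symmetrically.
\item An \emph{area} container has integral sides and integral parameters $\alpha<W$ and $\beta<H$. It accepts the items of width at most $\alpha$ and height at most $\beta$. Its capacity is $(W-\alpha)(H-\beta)$, and an item consumes its area.
\end{itemize}
A \emph{fractional filling} assigns fractions of items to containers that accept them. It respects the capacities and uses each item at most once in total (over both orientations, if rotations are allowed). A \emph{stack} is a set of boxes that are separated from each other by parallel horizontal or vertical lines. The next lemma is standard; Appendix~\ref{app} contains its proof.

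\begin{lem}\label{lem:round}
Given $m$ containers and items of profit at most $\theta$ each, we can pack items into the containers in polynomial time so that the profit falls short of the best fractional filling by at most $m\theta$. Each horizontal or vertical container receives a stack, and each area container a stack of stacks.
\end{lem}

\paragraph{Sweepable packings.}
A set of boxes is \emph{$c$-sweepable} if it has an ordering $B_1,\dots,B_k$ and there are sets $\emptyset=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_k\subseteq K$, each a union of at most $c$ boxes, with $B_j\subseteq Z_j\setminus Z_{j-1}$. Deleting or shrinking boxes preserves this property. Replacing each box by a stack inside it increases $c$ by at most $1$: between $Z_{j-1}$ and $Z_j$, insert the unions of $Z_{j-1}$ with the part of $B_j$ on one side of a separating line.

\section{Partition into pieces}\label{sec:pieces}

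A \emph{horizontal piece} is a set $\{(x,y):y\in J,\ l(y)\le x<r(y)\}$, where $J$ is an interval and $l<r$ are step functions with $l\le x_0\le r$ for some $x_0$. Thus all its \emph{rows} touch the line $x=x_0$, its \emph{spine}. The piece is \emph{acute} if the intervals $[l(y),r(y))$ increase or decrease with $y$ under inclusion. \emph{Vertical pieces} and their \emph{columns} are defined symmetrically.

Two pieces are \emph{neighbors} if their bounding boxes intersect. A \emph{layout} is a set of disjoint pieces in $K$ such that
\begin{itemize}
\item of any two neighbors, one is horizontal, the other is vertical, and each lies on one side of the other's spine, and
\item the neighbor relation forms a forest.
\end{itemize}

Consider a grid with at most $g$ lines in each direction, including the sides of $K$. Some cells are \emph{blocked}. The other cells hold a packing of items, each of which is crossed by grid lines of exactly one direction. An item is \emph{horizontal} if it is crossed by a vertical grid line, and \emph{vertical} otherwise. Note that any horizontal line meets at most $g$ horizontal items, and symmetrically.

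\begin{lem}\label{lem:layout}
There are four layouts with $O_g(1)$ pieces, each of which partitions the unblocked part of $K$, such that no bounding box of a piece meets a blocked cell and the following holds.
\begin{itemize}
\item[(a)] Each layout has a \emph{main} direction, and all its pieces of that direction are acute.
\item[(b)] All but $O_g(1)$ items lie in a piece of their own direction in at least three layouts.
\item[(c)] Each unblocked point lies in a piece of the main direction in at least three layouts.
\end{itemize}
\end{lem}

\begin{proof}
We construct two layouts whose main direction is horizontal. The other two are obtained by exchanging the axes.

\medskip\noindent\textbf{Horizontal pieces.}
The \emph{obstacles} are the vertical items, the blocked cells and the exterior of $K$. Let $\Kh$ be the union of all obstacle-free horizontal segments that touch a vertical grid line, and let $\Kv$ be the rest of the unblocked part. The horizontal items lie in $\Kh$ and the vertical items in $\Kv$. In this proof, a \emph{column} is a maximal vertical segment in $\Kv$. Its upper end is its \emph{head} and its lower end is its \emph{foot}.

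A \emph{slab} is the region between two consecutive horizontal grid lines, its \emph{floor} and its \emph{ceiling}. Within a slab, each obstacle \emph{stands} on the floor or \emph{hangs} from the ceiling, or both. Fix a slab and a vertical grid line $x=x_0$. Let $l(y)$ and $r(y)$ be the positions where we first hit an obstacle when moving left and right from $(x_0,y)$. Then $r$ is the minimum of a non-decreasing function, given by the standing obstacles, and a non-increasing one, given by the hanging obstacles. So $r$ is determined by standing obstacles below some height and by hanging ones above it. The same holds for $l$.

Cut the region between $l$ and $r$ at these two heights, and wherever $l$ or $r$ changes its position (left, on, or right) relative to a grid line. Of the resulting $O(g)$ parts, retain those that are non-empty and touch no vertical grid line to the left of $x_0$. Over all slabs and all $x_0$, this partitions $\Kh$ into $O(g^3)$ pieces. In each piece, $l$ and $r$ are monotone and all rows touch the same vertical grid lines. The next two steps remain valid when these pieces are cut further by horizontal lines.

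\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8]
\draw (0,0)--(12.6,0) node[right]{\small floor};
\draw (0,3.2)--(12.6,3.2) node[right]{\small ceiling};
\draw[fill=gray!25] (1,1) -| (2.6,1.4) -| (2.9,1.8) -| (3.2,2.2) -| (.4,1.8) -| (.7,1.4) -| (1,1);
\draw[fill=red!35] (.4,0) -- (.4,1.8) -| (.7,1.4) -| (1,0) -- cycle;
\draw[fill=blue!55] (3.2,0) -- (3.2,1.8) -| (2.9,1.4) -| (2.6,0) -- cycle;
\draw[dashed] (1.8,0)--(1.8,3.2);
\begin{scope}[xshift=4.5cm]
\draw[fill=gray!25] (.4,1) -| (2.6,1.4) -| (2.9,1.8) -| (3.2,2.2) -| (1,1.8) -| (.7,1.4) -| (.4,1);
\draw[fill=blue!55] (.4,3.2) -- (.4,1.4) -| (.7,1.8) -| (1,3.2) -- cycle;
\draw[fill=red!35] (3.2,0) -- (3.2,1.8) -| (2.9,1.4) -| (2.6,0) -- cycle;
\draw[dashed] (1.8,0)--(1.8,3.2);
\end{scope}
\begin{scope}[xshift=9cm]
\draw[fill=gray!25] (.4,1) -| (3.2,1.4) -| (2.9,1.8) -| (2.6,2.2) -| (1,1.8) -| (.7,1.4) -| (.4,1);
\draw[fill=red!35] (.4,3.2) -- (.4,1.4) -| (.7,1.8) -| (1,3.2) -- cycle;
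\draw[fill=red!35] (3.2,3.2) -- (3.2,1.4) -| (2.9,1.8) -| (2.6,3.2) -- cycle;
\draw[dashed] (1.8,0)--(1.8,3.2);
\end{scope}
\end{tikzpicture}
\caption{\label{fig}Horizontal pieces with two head bends, with a foot bend and a head bend, and with two foot bends. Only in the last case may both bends get the same color, and then the piece is acute.}
\end{figure}

\medskip\noindent\textbf{Bends.}
If $r$ is not constant on a piece $Q$, the box $[\min r,\max r)\times J$ is a \emph{bend} of $Q$, and likewise for $l$. It is a \emph{head bend} if this end of $Q$ is determined by standing obstacles, and a \emph{foot bend} otherwise (see Figure~\ref{fig}). We claim the following, and the symmetric statement for foot bends.
\begin{itemize}
\item[$(*)$] Each point of a head bend of $Q$ that is not in $Q$ lies on a column that reaches the floor of the slab and has its head on $Q$, strictly inside the slab.
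\end{itemize}
Indeed, let $(x,y)$ be such a point, say with $r(y)\le x<\max r$. As $r$ is not constant, it stays strictly between two consecutive grid lines. The obstacles at $r(y)$ and at $\max r$ both stand on the floor and reach height $y$. Hence the segment from $(x,y)$ down to the floor lies in $\Kv$. Moving up from $(x,y)$, we pass only points of the same kind until we enter $Q$. This proves $(*)$.

The bounding box of $Q$ is the union of $Q$ and its bends. The column in $(*)$ has only one end strictly inside the slab, so it determines $Q$. Therefore the bounding boxes of the pieces are disjoint from each other and from the blocked cells.

\medskip\noindent\textbf{Gaps.}
Let $X$ contain the coordinates of the vertical grid lines and the extreme values of $l$ and $r$ on each piece. A \emph{lane} is the vertical strip between two consecutive elements of $X$. Any bounding box, bend or blocked cell that meets a lane spans its width. So in each lane, $\Kv$ falls into \emph{gaps}. A gap consists of the possibly empty box between two consecutive bounding boxes, blocked cells or sides of $K$, together with the part of $\Kv$ in a head bend directly above this box and in a foot bend directly below it. Different gaps have disjoint bounding boxes. A gap that meets no bend is a box. A gap that meets a bend is, by $(*)$, a vertical piece whose spine is a grid line.

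\medskip\noindent\textbf{Coloring.}
Initially all columns are red. We process the slabs from top to bottom and keep each gap monochromatic. In the current slab we do the following.
\begin{enumerate}
\item Cut each piece wherever $l$ or $r$ changes its position relative to an element of $X$. Each bend of the slab now lies in one lane. Its columns therefore belong to one gap and have one color, the color of the bend.
\item Add the extreme values of the new pieces to $X$. This only subdivides the gaps.
\item If a piece has two bends of the same color and at least one is a head bend, flip the color of all columns of one of its head bends.
\end{enumerate}
By $(*)$, a column in a foot bend of the current slab meets no head bend in this slab or a lower one. So a flip changes no other bend in the current slab or above it. After at most $g$ rounds we have $O_g(1)$ pieces and gaps, and \emph{two bends of a piece have the same color only if both are foot bends}.

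\medskip\noindent\textbf{The two layouts.}
Let $U$ be the union of the gaps that touch a horizontal grid line. Fix a color. The vertical pieces of its layout are the gaps in $U$ of this color. Each horizontal piece absorbs its bends of the other color, which makes these ends straight. What remains of each unused gap is a box or empty. We declare each such box a horizontal piece; it has no neighbors. Now every horizontal piece has at most one bend, or two foot bends. Hence it is acute, which gives~(a).

Finally, cut each piece that still has a head bend once more as in step~1, leaving the gaps unchanged. Say the bend is on the right. The values of $r$ on a new part lie in one lane. Among the gaps that meet the bend, those in lanes further left lie below this part, and those in lanes further right lie to its right. So the part has at most one neighbor.

Direct each such part to its neighbor, and each vertical piece that meets a foot bend to the piece owning this bend. This directs all neighbor pairs. All out-degrees are at most $1$, and pieces with a foot bend have out-degree $0$, so we get a forest. In a neighbor pair, the spines are grid lines, the horizontal piece lies in a slab and the vertical piece in a lane. Thus each lies on one side of the other's spine.

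\medskip\noindent\textbf{Counting.}
Ignore the $O_g(1)$ horizontal items crossed by a horizontal line that bounds a piece, and the $O_g(1)$ vertical items crossed by a line that bounds a lane. Every other horizontal item lies in a horizontal piece in both layouts, since all rows of a piece of $\Kh$ touch the same grid lines. Every other vertical item lies in a gap in $U$, and so in a vertical piece in one layout. Together with the symmetric statements this gives~(b).

An unblocked point lies in a horizontal piece in one of the two layouts if it is in $U$, and in both otherwise. Each point of $U$ lies on a vertical segment that touches a horizontal grid line and avoids all horizontal items and blocked cells. So after exchanging the axes it belongs to the counterpart of $\Kh$, and not to that of $U$. This gives~(c).
\end{proof}

The forest is what makes a layout accessible to dynamic programming.

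\begin{lem}\label{lem:sweep}
Consider a layout with at most $c$ pieces and a set of disjoint boxes, each inside a piece. If each row of a horizontal piece and each column of a vertical piece meets at most $c$ of the boxes, then they are $3c^2$-sweepable.
\end{lem}

\begin{proof}
Cut each horizontal piece into rectangular \emph{strips} by horizontal lines through its steps and through the sides of its boxes. Treat the vertical pieces symmetrically. We delete the strips one at a time, always at one of the two ends of a piece, so that the remaining pieces still form a layout. An end is \emph{obstructed} if its strip meets the current bounding box of another piece.

We claim that two neighbors obstruct at most two of each other's four ends. By symmetry, let the vertical piece lie to the right of the other's spine, and the horizontal piece above the other's spine. Then a horizontal strip $A$ and a vertical strip $B$ intersect as soon as $A$ extends beyond the left side of $B$ and $B$ extends beyond the bottom of $A$. If the lowest horizontal and the leftmost vertical strip were both obstructed within this pair, they would therefore intersect. If the highest and the rightmost strip were, then the horizontal strip reaching furthest right would intersect the vertical strip reaching highest. This proves the claim.

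A forest has fewer edges than vertices, so some end is not obstructed. We delete its strip, then remove one by one the boxes that no longer meet any strip, and repeat. At any time, let $Z$ be the union of the current bounding boxes and the boxes not yet removed. The set $Z$ only shrinks. A box is disjoint from $Z$ after its removal, since deleted strips avoid all later bounding boxes. A remaining box that is not inside its current piece meets the strip deleted last at one of the two ends. So $Z$ is a union of at most $c+2c^2$ boxes. Reversing the order of removal proves the lemma.
\end{proof}

\section{Partition into containers}\label{sec:containers}

This section proves our structural result. It never rotates an item, so it applies to both variants.

\begin{lem}\label{lem:structure}
There is an integer $C=O_\eps(1)$ with the following property. Let $S$ be a solution in which at most $k$ items are called \emph{high} and the others \emph{low}. Then there is a $C$-sweepable packing of some high items and at most $C(k+\log N)$ containers, at most $C$ of them area containers, such that these high items and a fractional filling with low items have total profit at least $(3/4-O(\eps))p(S)$.
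\end{lem}

We first treat a single acute horizontal piece $Q$. A set of boxes can be stacked on top of each other in $Q$ if and only if, for every $\ell$,
\begin{equation}\label{eq:stack}
\text{total height of the boxes of width}\ge\ell\quad\le\quad\text{total height of the rows of length}\ge\ell .
\end{equation}
For the ``if'' part, sort the boxes by width and start at the longest row. Given boxes inside $Q$, the \emph{load} of a row is the total width of the boxes that it meets.

\begin{lem}\label{lem:acute}
Let an acute horizontal piece $Q$ contain disjoint boxes, at most $c$ on each row. Each box is an item or a \emph{blank}. The blanks have at most $c$ types, and the type determines the width. Suppose that no load exceeds $2L$, where $L$ is the length of the shortest row. Then we can stack in $Q$ some of the items, called \emph{singles}, and $O_{c,\eps}(1)$ \emph{blocks}, each consisting of at most $c$ horizontal containers and blanks side by side, such that
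\begin{itemize}
\item the singles and a fractional filling with the other items retain a $(1-2\eps)$-fraction of the profit, and
\item the blanks of each type retain a $(1-\eps)$-fraction of their area.
\end{itemize}
\end{lem}

\begin{proof}
Let $h$ be the height of $Q$. Sort the items by non-increasing width and divide them into groups $G_1,G_2,\dots$ of total height $\eps^2h$, cutting items horizontally where needed. The last non-empty group may be lower, and there are at most $c/\eps^2$ non-empty groups. Let $G_j$ be the least profitable of the first $1/\eps$ groups.

Take $G_1,\dots,G_{j-1}$ out of their rows and let each of their members form rows of its own. For $t\ge j$, replace each member of $G_t$ by a \emph{slot} of type $t$, which has the same height and the minimum width in $G_t$. The slots of type $t$ can hold $G_{t+1}$ fractionally, so only $G_j$ is lost.

Each old row now carries one of $O_{c,\eps}(1)$ multisets of slot types and blank types. Merge the rows with the same multiset into one block, turn its slots into containers, and multiply its height by $1-\eps$. The items that were taken out entirely are the singles. At most one item was taken out partly, and this part becomes a block with one container.

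It remains to check~\eqref{eq:stack}. For $\ell\le L$ it holds because the total height is at most $\eps h+(1-\eps)h$. For $\ell>L$ it holds because an old row has load at most $2L$. So it yields at most one new row longer than $L$, and that row is not longer than the old one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
We use constants $q\ll1/\delta\ll1/\gamma\ll1/\delta'$ and $q'$, all bounded in terms of $\eps$.

\medskip\noindent\textbf{Classifying the items.}
Apply Lemma~\ref{lem:shift} with $\phi(i)=p(S)/p(i)$ and discard the items that it singles out. For two consecutive terms $q,q'$ of its sequence, we are left with fewer than $q$ \emph{protected} items of profit more than $p(S)/q$, and with items of profit at most $p(S)/q'$. Below we discard individual unprotected items, or lose their profit through Lemma~\ref{lem:round}. Their number will be bounded in terms of $q$ and $\eps$ alone. We let the sequence grow so fast that they cost at most $\eps p(S)$ in total.

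The lines through the sides of $K$ and of the protected items form the \emph{coarse grid}, with at most $2q$ lines in each direction. The \emph{home} of an unprotected item $i$ is a coarse cell $A$ that is both widest and highest among the coarse cells that $i$ meets. Apply Lemma~\ref{lem:shift} again, with $\phi(i)=\min\{w(A)/w(i),\,h(A)/h(i)\}$ and a sequence of integers starting at $1/\eps$. For two consecutive terms $1/\delta$ and $1/\delta'$, each remaining unprotected item is then
\begin{itemize}
\item \emph{long}: $w(i)>\delta w(A)$ or $h(i)>\delta h(A)$, or
\item \emph{small}: $w(i)\le\delta'w(A)$ and $h(i)\le\delta'h(A)$.
\end{itemize}
We will define $\delta'$ as a function of $q$, $\delta$ and $\eps$, which specifies the sequence. We think of the profit of a small item as spread uniformly over its intersection with its home.

Divide each coarse cell into $1/\delta\times1/\delta$ equal cells. This grid has at most $g:=2q/\delta$ lines in each direction, and it crosses every long item. Discard the at most $g^2$ long items that are crossed in both directions. The other long items are horizontal or vertical in the sense of Section~\ref{sec:pieces}. A horizontal item with home $A$ satisfies $\delta w(A)<w(i)\le g\,w(A)$.

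For an index $j\le1/\delta$, \emph{reserve} the $j$-th diagonal cell of each coarse cell that is not covered by a protected item. A long item or a point meets a reserved cell for at most one $j$. So for some $j$ we lose at most $\eps p(S)$ by discarding the long items that meet reserved cells and the profit of small items inside them.

\medskip\noindent\textbf{Choosing a layout.}
Block the reserved cells and the cells covered by protected items, and apply Lemma~\ref{lem:layout} to the long items. Let $c=O_g(1)$ bound the number of pieces. A layout \emph{keeps} the protected items, the long items that lie in a piece of their own direction, and of each small item the fraction whose profit lies in pieces of the main direction. By (b) and (c), one of the four layouts keeps a profit of $(3/4-O(\eps))p(S)$. We drop everything else. By symmetry, let the main direction be horizontal.

\medskip\noindent\textbf{Horizontal pieces.}
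In each row of a horizontal piece, the horizontal items and the coarse grid leave at most $2g$ free intervals. Shorten each free interval in a coarse cell $A$ to a multiple of $\gamma w(A)$, where $\gamma:=\delta^2/(8cg)$. The shortened intervals form the \emph{blanks of $A$}. The type of a blank consists of $A$ and its width.

We cut the pieces into parts that satisfy the load condition of Lemma~\ref{lem:acute}. First cut along the horizontal grid lines. Then, as long as the largest load $\lambda$ among the remaining rows of a part is positive, cut off the remaining rows of length at least $\lambda/2$. These rows are consecutive, and each step at least halves $\lambda$. A row meets at most $3g$ items and blanks. Looking at the widest of them, we see that a positive load lies in $[\gamma w(A),3g^2w(A)]$ for some coarse cell $A$. So there are $O_g(1)$ parts. Discard the items crossed by the cuts, and apply Lemma~\ref{lem:acute} to each part.

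This creates $O_{g,\eps}(1)$ containers. Split each of them by a horizontal line into one container for its high and one for its low items. Apply Lemma~\ref{lem:round} to the former, and replace them by the high items packed there.

Next we replace the low singles of each part by containers. Pile them up in order of non-increasing width, let $\omega(t)$ be the width of the pile at height $t$, and let $t_j:=(1+\eps)^j$. For each $j\ge0$ with $t_j$ below the top of the pile, create a horizontal container of width $\omega(t_j)$ and height $t_j-t_{j-1}$. It is not wider than the pile between $t_{j-1}$ and $t_j$, so \eqref{eq:stack} is preserved. It can hold a $1/(1+\eps)$-fraction of everything between $t_j$ and $t_{j+1}$. Below $t_0=1$ there is just one item, which we discard. Each horizontal piece now holds a stack of $O_\eps(k+\log N)$ boxes.

\medskip\noindent\textbf{Small items.}
Let $A$ be the home of some small items, and let $d=d_{high}+d_{low}$ be their total area, each item counted with its kept fraction. Their parts outside $A$ lie in a frame of area at most $8\delta'a(A)$. Their parts inside $A$ that lie in horizontal pieces were covered by free intervals. Hence the blanks of $A$ now have area at least $(1-\eps)d-(8\delta'+2cg\gamma)a(A)$. Their number is at most some integer $b=O_{g,\eps}(1)$ that does not depend on $\delta'$.

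Split each blank of $A$ in the ratio $d_{high}:d_{low}$, and split the reserved cell of $A$ into halves. Each resulting box has a size $W\times H$ with $W\le w(A)$ and $H\le h(A)$. Let $\alpha:=\lfloor\delta'w(A)\rfloor\ge1$ and $\beta:=\lfloor\delta'h(A)\rfloor\ge1$. If $WH>4\delta'a(A)$, rounding down its sides turns the box into an area container of capacity at least $(W-2\alpha)(H-2\beta)\ge WH-4\delta'a(A)$. Otherwise we leave the box unused. The capacity for the high items is thus at least
\[
(1-\eps)d_{high}+\bigl(\delta^2/2-2cg\gamma-(4b+12)\delta'\bigr)a(A).
\]
This equals $(1-\eps)d_{high}$ for $\delta':=\delta^2/(16b+48)$, and the same holds for the low items. So a $(1-\eps)$-fraction of what was kept fits fractionally. As before, we apply Lemma~\ref{lem:round} to the containers for high items and replace them by their contents.

\medskip\noindent\textbf{Vertical pieces.}
The horizontal sides of the stacked boxes divide each horizontal piece into bands. Shrink all rows of a band to its shortest row. Then extend each column of a vertical piece in both directions until it hits a horizontal piece or the border of the bounding box of its own piece. No bounding box grows, so we still have a layout. The rows of the horizontal pieces have $O_\eps(k+\log N)$ different end coordinates. All columns of a vertical piece touch its spine, so its steps occur only at these coordinates.

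Cut each vertical piece by vertical lines through its steps and through the sides of its high items. The high items stay in place, and the rest of the piece falls into $O_\eps(k+\log N)$ boxes, at most $g+1$ on each column. The lines cut the low items into slices, which we treat as items of proportional profit. Apply Lemma~\ref{lem:acute} to each of these boxes, with the axes exchanged. In a box the order of a stack is irrelevant, so all its singles fit into one more vertical container. Finally, replace each low protected item by a container of the same size.

\medskip\noindent\textbf{Conclusion.}
We have created $O_\eps(k+\log N)$ containers, $O_\eps(1)$ of them area containers, and have lost $O(\eps)p(S)$ since choosing the layout. Add the protected items and the reserved cells to the layout as pieces without neighbors. Regard each block and each reserved cell as a single box. Then each row or column meets at most $2g+1$ boxes, so the packing is $O_\eps(1)$-sweepable by Lemma~\ref{lem:sweep}. The final packing arises from it by at most four rounds of replacing boxes by stacks.
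\end{proof}

\section{Packing via guessing bundles}\label{sec:guess}

We cannot afford to guess the exact sizes of logarithmically many containers. Instead we guess smaller horizontal and vertical containers, called \emph{bundles}, whose sizes are read off from the input.

A \emph{version} of an item consists of an orientation of the item and a direction of the container, horizontal or vertical. So an item has at most four versions. The \emph{thickness} of a version is the side that consumes capacity, and its \emph{length} is the other side. Round each thickness up to $\sigma p(i)$, where $\sigma$ is an integral power of $1+\eps$. The versions with the same direction and the same $\sigma$ form a \emph{list}, sorted by non-decreasing length. Fix an integer $D=O_\eps(\log nN)$ that is at least the number of lists and at least $\log N$.

\begin{lem}\label{lem:guess}
Let $m\ge D$, and let $I'\subseteq I$ consist of items of profit at most $P/D$. Suppose that an unknown set of at most $m$ containers has a fractional filling with items of $I'$ of profit $v\le P$. With $2^{O(m/\eps)}$ guesses we can find at most $m/\eps$ bundles such that
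\begin{itemize}
\item the bundles can be stacked in the unknown horizontal and vertical containers, and
\item the bundles and the unknown area containers have a fractional filling with items of $I'$ of profit at least $v-5\eps P$.
\end{itemize}
\end{lem}

\begin{proof}
After division by $1+\eps$, the filling is feasible for the rounded thicknesses. Among all fillings of this profit for the rounded thicknesses, choose one that minimizes the sum, over all versions, of the position in the list times the profit gained from the version. Then every version that precedes a used version in its list belongs to a fully used item. Otherwise we could move some profit to the earlier version, which is not longer and consumes the same capacity per unit of profit. Hence the prefixes of the lists up to their last used versions have total profit at most $4P+D\cdot P/D=5P$.

Let $u:=\eps P/m$. Lay out each list along $[0,\infty)$, giving each version a half-open interval as long as its profit. The multiples of $u$ are the \emph{marks}. Each mark defines a bundle: it has the direction of the list, capacity $\sigma u$, and the length of the version at the mark. The algorithm knows all these bundles.

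In the interval of each version, shade a subinterval as long as the profit gained from it. Cut each list into consecutive half-open intervals $J_1,\dots,J_s$ of shaded length exactly $u$, and a rest of smaller shaded length. Each $J_j$ contains a mark. For $1<j<s$, select the bundle of one mark in $J_j$. This bundle can hold the shaded part of $J_{j-1}$, whose versions are not longer than it. The shaded parts that get no bundle have profit at most $3uD\le3\eps P$, and we select at most $P/u=m/\eps$ bundles.

Conversely, the bundle of $J_j$ fits fractionally into the capacity used by the shaded part of $J_{j+1}$, whose versions are not shorter than it. Regard the bundles as items of profit $u$. By Lemma~\ref{lem:round}, all but $m$ of them can be stacked in the containers. Dropping the others costs at most $mu=\eps P$.

To describe the remaining bundles, write for each list one bit per mark up to the last selected mark, followed by a separator. This word over three letters has length at most $5P/u+2D=O(m/\eps)$.
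\end{proof}

\section{Dynamic programming with color coding}\label{sec:dp}

We use perfect hash families~\cite{AYZ95,NSS95}: in time $2^{O(k)}n^{O(1)}$ one can construct a family of maps $\{1,\dots,n\}\to\{1,\dots,k\}$ such that every set of at most $k$ elements is mapped injectively by one of them.

\begin{lem}\label{lem:dp}
Given $n$ items with integral sides and integers $k$ and $c$, we can compute in time $2^{O(k)}(nN)^{O(c)}$ a solution that is at least as profitable as every $c$-sweepable packing of at most $k$ of the items.
\end{lem}

\begin{proof}
In a $c$-sweepable packing, round up all coordinates of the items and of the boxes forming the sets $Z_j$. This changes neither the sizes of the items nor the integral points in any box. So we may assume that all coordinates are integral.

For each map $\chi$ of the hash family we build an acyclic graph. Its nodes are the pairs $(Z,\Gamma)$, where $Z\subseteq K$ is a union of at most $c$ integral boxes and $\Gamma\subseteq\{1,\dots,k\}$. There is an arc of weight $p(i)$ from $(Z,\Gamma)$ to $(Z',\Gamma\cup\{\chi(i)\})$ if $Z\subseteq Z'$, $\chi(i)\notin\Gamma$, and item $i$ fits into $Z'\setminus Z$ at an integral position in an allowed orientation. Every path describes a packing of distinct items. Every $c$-sweepable packing on which $\chi$ is injective gives a path. We output a heaviest path over all $\chi$.
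\end{proof}

Lemmas~\ref{lem:structure}, \ref{lem:guess} and~\ref{lem:dp} together give the theorem of~\cite{GGKRW21}.

\begin{thm}\label{thm:main}
For every $\eps>0$, weighted 2DK, with or without rotations, can be approximated within a factor of $4/3+\eps$ by a deterministic algorithm in time $(nN)^{O_\eps(1)}$.
\end{thm}

\begin{proof}
Let $k_1:=D$ and $k_{j+1}:=3Ck_j/\eps^2$. We guess $P$ and the index $j\le1/\eps$ that Lemma~\ref{lem:shift} gives for $\opt$ and $\phi(i)=P/p(i)$. Let $k:=k_j=O_\eps(\log nN)$ and $m:=2Ck$. An input item is \emph{high} if its profit exceeds $P/k$, and \emph{low} if its profit is at most $P/k_{j+1}$. We delete all other items, which costs at most $\eps P$.

What remains of $\opt$ has at most $k$ high items. By Lemma~\ref{lem:structure}, there is a $C$-sweepable packing of at most $k$ high items and at most $m$ containers that, with a fractional filling by low items, has profit $(3/4-O(\eps))P$. The algorithm proceeds as follows.
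\begin{enumerate}
\item Guess the four integral parameters of each of the at most $C$ area containers. Guess the bundles by Lemma~\ref{lem:guess}, with $I'$ the set of all low items.
\item Pack low items into these at most $m/\eps+C\le3Ck/\eps$ containers by Lemma~\ref{lem:round}. This loses at most $(3Ck/\eps)\cdot P/k_{j+1}=\eps P$. Turn the contents of each container into one new item, with the size of their bounding box and their total profit.
\item Apply Lemma~\ref{lem:dp} to the high items and the new items, with parameters $k+3Ck/\eps$ and $C+1$.
\end{enumerate}
Every guess leads to a feasible solution, and we output the best one. For the correct guess, replace each horizontal or vertical container of the packing above by its stack of bundles. Then replace the bundles and the area containers by the new items. The result is $(C+1)$-sweepable and has profit $(3/4-O(\eps))P$, so step~3 finds at least this profit. The total running time is $2^{O_\eps(k)}(nN)^{O_\eps(1)}=(nN)^{O_\eps(1)}$. Rescaling $\eps$ completes the proof.
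\end{proof}

\appendix
\section{Known subroutines}\label{app}

Lemma~\ref{lem:round} combines the vertex argument of~\cite{LST90} with Next-Fit-Decreasing-Height~\cite{CGJT80}.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
The fractional fillings form a polytope with one constraint per container and one per item, besides non-negativity. Compute an optimal vertex. Its number of positive variables is at most $m$ plus the number of fully used items. Each fully used item accounts for one positive variable, and each item with a fractional variable accounts for one more. So at most $m$ items have a fractional variable, and we drop them.

The items of a horizontal or vertical container can now be stacked. In an area container, sort the items by non-increasing height and place them from left to right on shelves, opening a new shelf when the next item does not fit. Let $h_1\ge h_2\ge\cdots$ be the heights of the shelves. If shelf $j$ is not the last, its items have total width more than $W-\alpha$ and heights at least $h_{j+1}$. Thus $(W-\alpha)\sum_{j\ge2}h_j\le(W-\alpha)(H-\beta)$. Since $h_1\le\beta$, the shelves have total height at most $H$.
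\end{proof}

\end{document}
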